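\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}
\title{Bifix codes and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend to arbitrary recurrent sets the relation between maximal bifix codes and bases of subgroups of the free group, known for Sturmian sets and for tree sets. To a finite maximal bifix code $X$ of degree $d$ in a recurrent set on $k$ letters we attach $d$ graphs and a subgroup $K(X)$. Our main result is that $X$ and its successive derived codes are bases of subgroups of indices $d,d-1,\ldots,1$ if and only if $K(X)$ has finite index and $X$ has at most $(k-1)d+1$ elements. We also show that, in a uniformly recurrent set, all finite maximal bifix codes generate subgroups of finite index if and only if all sets of return words do. Finally, every nontrivial permutation group of degree $d\ge3$ with $\ell$ generators is a syntactic group of a bifix code with $d+2\ell-1$ elements. This disproves a conjecture of Perrin for every transitive group which needs at least three generators.
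\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the subgroup of the free group generated by a bifix code which is maximal inside a given set of words.

A thin maximal bifix code has a degree, and C\'esari's derivation turns it into a code whose degree is smaller by one (see~\cite{BPR}). Berstel, De Felice, Perrin, Reutenauer and Rindone~\cite{BDPRR} carried these notions over to bifix codes maximal in a recurrent set $F$. Their main theorem \cite[Theorem 6.2.1]{BDPRR} concerns a Sturmian set $F$: the finite $F$-maximal bifix codes of $F$-degree $d$ are exactly the bifix codes in $F$ which are bases of subgroups of index $d$.

This was extended in~\cite[Theorem 4.4]{FIB} to uniformly recurrent \emph{tree sets}, also called dendric sets. They are defined by the condition that, for each $w\in F$, the pairs of letters $(a,b)$ with $awb\in F$ are the edges of a bipartite tree. It is also shown in~\cite{FIB} that no other uniformly recurrent set satisfies the theorem. In the same way, tree sets are characterized by the fact that their sets of return words are bases of the free group~\cite{Tree,GGLS1}. Thus the class of sets cannot be enlarged if every code is to be a basis. Two questions remain. Which codes of an arbitrary recurrent set satisfy the conclusion? And in which sets does the finiteness of the index survive?

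We attach to a finite $F$-maximal bifix code $X$ of $F$-degree $d$ a sequence of $d$ labeled graphs. The last one defines a subgroup $K(X)$ of the free group, which contains the return words to each of its vertices. Let $k$ be the number of letters. Our main result (Theorem~\ref{thMain}) assumes nothing on $F$ beyond recurrence. It states that $X$ and its derived codes are bases of subgroups of indices $d,d-1,\ldots,1$ if and only if $K(X)$ has finite index and $\Card(X)\le(k-1)d+1$. It applies to codes which lie in no tree set (Example~\ref{exNoTree}). The derived codes cannot be left out of the statement (Example~\ref{exHeredity}).

For the second question, we prove that all finite maximal bifix codes of a uniformly recurrent set generate subgroups of finite index if and only if all its sets of return words do (Theorem~\ref{thFiniteIndex}). In such a set, a code of degree $d$ generates a subgroup of index at most $d$. It has at least $(k-1)d+1$ elements, with equality exactly when it is a basis of a subgroup of index $d$ (Corollary~\ref{corEquality}).

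The same graphs control syntactic groups. In~\cite[Theorem 7.2.3]{BDPRR}, the main theorem is used to realize each transitive group of degree $d$ with $\ell$ generators by a bifix code with $(\ell-1)d+1$ elements. Perrin had conjectured in~\cite{Perrin} that fewer elements never suffice when $\ell$ is minimal. We show that $d+2\ell-1$ elements suffice (Theorem~\ref{thSyntactic}), so that the conjecture fails for every transitive group with $\ell\ge3$. For codes maximal in a recurrent set, our bound is optimal up to the additive constant $2$ (Proposition~\ref{propLower}).

Several earlier works are close to ours. The inequality $\Card(X)\ge(k-1)d+1$ is proved in~\cite[Theorem 3.6]{FIB} for strong sets, which are defined by a counting condition on the extensions of every word. Complete return words to a bifix code are counted in~\cite{DP} for neutral sets. Our graphs generalize Rauzy graphs, whose groups are studied in~\cite{Tree,GGLS2}. That a group code keeps its degree when intersected with $F$ is known for connected sets~\cite{ACKP}, and under a transitivity condition on return words \cite[Proposition 6.8]{Density}. We obtain a necessary and sufficient condition for this and the generation of the subgroup to hold for all group codes. The idea of letting return words permute a finite set of cosets comes from~\cite{BDPRR}. The insertion of a point into permutations, used in Section~\ref{secMarkings}, is reminiscent of the bijective proofs of Hall's formula for the number of subgroups~\cite{DF,Cori}.

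The paper is divided as follows. Section~\ref{secPrelim} collects the facts that we quote. In Section~\ref{secGraphs} we define the graphs of a code and compute its cardinality. Section~\ref{secBases} contains the main result, Section~\ref{secIndex} the characterization of the finite index property, and Section~\ref{secSyntactic} the results on syntactic groups.

\section{Codes and free groups}\label{secPrelim}

In this section, we fix the notation and recall some known results. Statements of~\cite{BDPRR} are numbered as in its arXiv version.

Let $A$ be an alphabet with $k\ge2$ letters. The empty word is denoted $1$, the free group on $A$ is denoted $A^\circ$, and $\langle X\rangle$ is the subgroup generated by $X$. A set $F\subset A^*$ is \emph{recurrent} if it contains the factors of its words and if for all $u,w\in F$ there is a $v$ with $uvw\in F$. It is \emph{uniformly recurrent} if, moreover, each word of $F$ occurs in all long enough words of $F$. Throughout, $F$ is a recurrent set containing $A$.

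For $u\in F$, let $R_F(u)$ be the set of \emph{return words} to $u$, that is, of words $r$ such that $ur\in F$ has exactly two occurrences of $u$, as a prefix and as a suffix. Any $z$ such that $uz\in F\cap A^*u$ is a product of return words. If $F$ is uniformly recurrent, $R_F(u)$ is finite.

\subsection{Parses}

A \emph{bifix code} is a set of nonempty words none of which is a proper prefix or a proper suffix of another. A bifix code $X\subset F$ is \emph{$F$-maximal} if no larger subset of $F$ is a bifix code. A word $v$ is an \emph{internal factor} of $X$ if $A^+vA^+$ meets $X$.

The number of \emph{parses} of a word $w$, denoted $\delta_X(w)$ or $\delta(w)$, is the number of suffixes of $w$ with no prefix in $X$. Since a suffix has at most one prefix in $X$,
\begin{equation}\label{eqOcc}
\delta(w)=|w|+1-(\text{number of occurrences in $w$ of words of $X$}).
\end{equation}
Hence, for $a,b\in A$,
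\begin{equation}\label{eqStep}
\delta(aw)=\delta(w)+[aw\notin XA^*],\qquad \delta(wb)=\delta(w)+[wb\notin A^*X],
\end{equation}
\begin{equation}\label{eqSquare}
\delta(awb)=\delta(aw)+\delta(wb)-\delta(w)-[awb\in X],
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. The \emph{$F$-degree} of $X$ is the supremum of $\delta$ on $F$. We use the following results of~\cite{BDPRR}.

\begin{enumerate}
\item[(A)] A finite bifix code $X\subset F$ is $F$-maximal if and only if each word of $F$ is prefix-comparable with a word of $X$, and if and only if its $F$-degree $d$ is finite. Its internal factors are then the words of $F$ with fewer than $d$ parses (Proposition 3.3.1, Theorems 4.2.2 and 4.2.8).
\item[(B)] Suppose $d\ge2$. The \emph{derived code} $X'$ consists of the words of $X$ which are internal factors of $X$, together with the words of $F$ which are not internal factors but whose proper factors all are. It is a bifix code of $F$-degree $d-1$ (Theorem 4.3.1).
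\item[(C)] If $H$ is a subgroup of index $d$ of $A^\circ$, the monoid $H\cap A^*$ is generated by a bifix code $Z$, the \emph{group code} of $H$. If $F$ is uniformly recurrent, $Z\cap F$ is a finite $F$-maximal bifix code of $F$-degree at most $d$ (Proposition 6.1.5, Theorems 4.2.11 and 4.4.3).
\end{enumerate}

\subsection{Labeled graphs}

By Schreier's Formula, a subgroup of index $e$ of $A^\circ$ has rank $(k-1)e+1$. A generating set of a free group of finite rank $n$ which has $n$ elements is a basis~\cite{LS}. By a theorem of M.~Hall~\cite[Theorem 5.1]{Hall}, a finitely generated subgroup of $A^\circ$ is an intersection of subgroups of finite index.

Let $\Gamma$ be a finite connected directed graph in which each edge $e$ has a label $\lambda(e)\in A^+$. A \emph{generalized path} may follow edges backwards, such an edge contributing the inverse of its label. The closed generalized paths at a base vertex form, up to backtracking, the fundamental group $\pi(\Gamma)$. It is free, and its rank is the number of edges minus the number of vertices plus one. The labels define a morphism $\lambda:\pi(\Gamma)\to A^\circ$. A change of base vertex replaces its image by a conjugate.

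\begin{lemma}\label{lemPrefix}
Suppose that $\lambda(\pi(\Gamma))$ has finite index. Then each $g\in A^\circ$ can be written $g=\lambda(\gamma)s$, where $\gamma$ is a generalized path from the base vertex to the origin of an edge $e$, and $s$ is a prefix of $\lambda(e)$.
\end{lemma}

\begin{proof}
Since $k\ge2$, the reduced word $g$ is a prefix of a nonempty cyclically reduced word. Some positive power of that word is in $\lambda(\pi(\Gamma))$. It is therefore obtained by cancellations from the word read along a closed generalized path. Thus $g$ is equal in $A^\circ$ to a prefix of the latter word. If this prefix stops inside an edge followed backwards, we complete the edge and return along it. This gives the required form.
\end{proof}

\section{The graphs of a bifix code}\label{secGraphs}

In this section and the next one, $X$ is a finite $F$-maximal bifix code of $F$-degree $d$. We sort its words by their number of parses, and show that each class is a set of edges of a graph.

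\subsection{Definition}

For $j\ge1$, let $X_j$ be the set of words of $X$ with $j$ parses. Let $M_j$ be the set of words of $F$ with $j$ parses whose proper factors all have fewer than $j$ parses. Thus $M_1=\{1\}$ and $M_{d+1}=\emptyset$. No word of $M_j$ is a proper factor of another. By~\eqref{eqStep}, a word of $F$ has a factor in $M_j$ if and only if it has at least $j$ parses.

Let $N_j$ be the set of words of $F$ which contain exactly two occurrences of words of $M_j$, one as a prefix and one as a suffix. In particular $N_1=A$.

\begin{proposition}\label{propLevels}
For $1\le j\le d$, the set $N_j$ is finite and is the disjoint union of $X_j$ and $M_{j+1}$.
\end{proposition}

\begin{proof}
The sets $X_j$ and $M_{j+1}$ are disjoint, since $\delta$ takes different values on them. If $x=avb\in X$ with $a,b\in A$, then \eqref{eqStep} and \eqref{eqSquare} give
\begin{equation}\label{eqInX}
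\delta(av)=\delta(vb)=\delta(x),\qquad\delta(v)=\delta(x)-1.
\end{equation}
Thus $\delta(x)\ge2$, and $X_1=X\cap A$. A word has at least two parses if and only if one of its letters is not in $X$. Thus $M_2=A\setminus X$, which settles the case $j=1$.

Let $j\ge2$. The words of $N_j$, $X_j$ and $M_{j+1}$ have length at least $2$. We claim that a word $w=avb$ of $F$ is in $N_j$ if and only if
\begin{equation}\label{eqN}
\delta(av)=\delta(vb)=j,\qquad \delta(v)=j-1.
\end{equation}
By~\eqref{eqStep}, this condition says that $av$ and $vb$ have a factor in $M_j$ and that $v$ has none. Such a factor of $av$ is then a prefix, and is unique. The symmetric statement holds for $vb$, and $w$ itself is not in $M_j$. Thus \eqref{eqN} implies $w\in N_j$. The converse is clear.

If \eqref{eqN} holds, then $\delta(w)=j+1-[w\in X]$ by~\eqref{eqSquare}, so that $w\in X_j$ or $w\in M_{j+1}$. Conversely, the words of $X_j$ satisfy~\eqref{eqN} by~\eqref{eqInX}. If $w\in M_{j+1}$, then $\delta(av)=\delta(vb)=j$. We get $\delta(v)\ge j-1$ from~\eqref{eqStep} and $\delta(v)\le j-1$ from~\eqref{eqSquare}, whence~\eqref{eqN}.

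Finally, the word $v$ in~\eqref{eqN} is an internal factor of $X$ by (A). Thus $N_j$ is finite.
\end{proof}

For $1\le j\le d$, let $\Gamma_j$ be the graph with set of vertices $M_j$ and set of edges $N_j$. An edge $n$ goes from its prefix $m\in M_j$ to its suffix $m'\in M_j$, and its label is defined by $n=m\lambda(n)$. The graph $\Gamma_1$ has one vertex, and one loop for each letter. By Proposition~\ref{propLevels}, the vertices of $\Gamma_{j+1}$ are the edges of $\Gamma_j$ which are not in $X$.

Let $w\in F$ have a prefix $m$ and a suffix $m'$ in $M_j$. The occurrences in $w$ of words of $M_j$ are ordered from left to right, and two consecutive ones span a word of $N_j$. We thus obtain a path from $m$ to $m'$ with label $m^{-1}w$, called the \emph{path of $w$} in $\Gamma_j$. Since $F$ is recurrent, $\Gamma_j$ is strongly connected.

We denote by $r_j$ the rank of $\pi(\Gamma_j)$, by $\lambda_j:\pi(\Gamma_j)\to A^\circ$ the label morphism, and by $K_j$ its image. We set $K(X)=K_d$. These subgroups are defined up to conjugacy. If the base vertex of $\Gamma_d$ is $m$, then
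\begin{equation}\label{eqReturn}
R_F(m)\subset K(X).
\end{equation}

\begin{example}
If $X=F\cap A^d$, then $M_j=F\cap A^{j-1}$ and $\Gamma_j$ is the Rauzy graph of order $j-1$. If $F$ is the Fibonacci set and $X=\{a,bab,baab\}$, then $\Gamma_2$ has the single vertex $b$ and two loops, labeled $ab$ and $aab$.
\end{example}

Each graph can be read in the preceding one.

\begin{lemma}\label{lemPaths}
Let $j<d$, and let $w\in F$ have a prefix and a suffix in $M_{j+1}$. Let $n_0,\ldots,n_s$ be the vertices of its path in $\Gamma_{j+1}$. Its path in $\Gamma_j$ is $n_0\zeta_1n_1\cdots\zeta_sn_s$, where the $\zeta_i$ are possibly empty paths with edges in $X_j$. The $i$-th edge of its path in $\Gamma_{j+1}$ has label $\lambda(\zeta_in_i)$. Consequently, $K_{j+1}$ is conjugate to a subgroup of $K_j$.
\end{lemma}

\begin{proof}
The edges of the path of $w$ in $\Gamma_j$ are the occurrences in $w$ of words of $N_j=X_j\cup M_{j+1}$. Both labels are the part of $w$ between the end of $n_{i-1}$ and the end of $n_i$. For the last assertion, send each vertex $n$ of $\Gamma_{j+1}$ to the end of the edge $n$ of $\Gamma_j$, and each edge, with path $n\zeta n'$ in $\Gamma_j$, to $\zeta n'$. This preserves labels.
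\end{proof}

\subsection{Cardinality}

\begin{theorem}\label{thCard}
One has
\begin{equation}\label{eqCard}
\Card(X)=1+\sum_{j=1}^d(r_j-1).
\end{equation}
If $K(X)$ has finite index, then $\Card(X)\ge(k-1)d+1$, with equality if and only if $\lambda_1,\ldots,\lambda_d$ are isomorphisms.
\end{theorem}

\begin{proof}
We have $\Card(X_j)=\Card(N_j)-\Card(M_{j+1})$ and $r_j-1=\Card(N_j)-\Card(M_j)$. Summing over $j$ gives~\eqref{eqCard}. If $K(X)$ has finite index, then each $K_j$ has a finite index $e_j$ by Lemma~\ref{lemPaths}. Thus $r_j\ge(k-1)e_j+1\ge k$. If $r_j=k$, then $e_j=1$, so that $\lambda_j$ is an isomorphism. The converse is clear.
\end{proof}

\subsection{Derivation}

\begin{proposition}\label{propDerived}
If $d\ge2$, the derived code $X'$ is a finite $F$-maximal bifix code, and its graphs are $\Gamma_1,\ldots,\Gamma_{d-1}$.
\end{proposition}

\begin{proof}
By (A) and (B), $X'=X_1\cup\cdots\cup X_{d-1}\cup M_d$ is finite and $F$-maximal, of $F$-degree $d-1$. Let $w\in F$. If $\delta_X(w)<d$, then $w$ has the same factors in $X$ and in $X'$, so that $\delta_{X'}(w)=\delta_X(w)$ by~\eqref{eqOcc}. Otherwise $w$ has a prefix with $d-1$ parses, so that $\delta_{X'}(w)=d-1$. Thus the two codes have the same sets $M_j$ for $j<d$.
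\end{proof}

\section{Bases of subgroups}\label{secBases}

In this section, we state and prove the main result. The proof combines Theorem~\ref{thCard} with an upper bound and a lower bound on the index of $\langle X\rangle$.

\subsection{Main result}

Set $X^{(0)}=X$, and let $X^{(i+1)}$ be the derived code of $X^{(i)}$.

\begin{theorem}\label{thMain}
Let $F$ be a recurrent set containing the alphabet $A$, with $\Card(A)=k\ge2$. Let $X$ be a finite $F$-maximal bifix code of $F$-degree $d$. The following conditions are equivalent.
\begin{enumerate}
\item[\upshape(i)] For $0\le i<d$, the code $X^{(i)}$ is a basis of a subgroup of index $d-i$ of $A^\circ$.
\item[\upshape(ii)] $K(X)$ has finite index and $X$ is a basis of $\langle X\rangle$.
\item[\upshape(iii)] $K(X)$ has finite index and $\Card(X)\le(k-1)d+1$.
\item[\upshape(iv)] The morphisms $\lambda_1,\ldots,\lambda_d$ are isomorphisms.
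\end{enumerate}
\end{theorem}

We give two examples before the proof. The first one shows that the theorem applies to codes outside the scope of~\cite{BDPRR,FIB}.

\begin{example}\label{exNoTree}
Let $A=\{a,b,c\}$ and $w=aabba$. Let $F$ be the set of factors of $\{cw,cwa,cwb\}^*$. The code $X=\{a,b,cwc,cwac,cwbc\}$ is $F$-maximal of $F$-degree $2$. The graph $\Gamma_2$ has one vertex and three loops, labeled $wc$, $wac$ and $wbc$. Thus $K(X)$ contains $waw^{-1}$ and $wbw^{-1}$, hence $a$ and $b$, and hence $c$. Since $\Card(X)=5$, the code is a basis of a subgroup of index $2$. No tree set contains $X$, because the factors $aa,ab,bb,ba$ form a cycle in the graph of the empty word.
\end{example}

The second one shows that (i) cannot be reduced to the case $i=0$.

\begin{example}\label{exHeredity}
Let $F$ be the set of factors of $\{abbc,acbc\}^*$, and let
\[
X=F\cap A^3=\{abb,acb,bbc,bca,cab,cac,cbc\}.
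\]
Set $H=\langle X\rangle$. The words $cab,cac$ give $Hb^{-1}=Hc^{-1}$. Then $abb,bbc,cbc$ give $Ha=Hb=Hc$, and $acb,bca$ give $Ha^{-1}=Hb^{-1}$. It follows that each letter permutes cyclically the cosets $H,Ha,Ha^{-1}$. Thus $H=\langle A^3\rangle$, which has index $3$ and rank $7$, and $X$ is a basis of it. However $X'=F\cap A^2$ has six elements, so it is not a basis of a subgroup of index $2$.
\end{example}

\subsection{Cosets}

\begin{proposition}\label{propUpper}
If $K(X)$ has finite index, then $\langle X\rangle$ has index at most $d$.
\end{proposition}

\begin{proof}
Set $H=\langle X\rangle$. For $w\in F$, let $C(w)$ be the set of cosets $Hs$, where $s$ is a suffix of $w$. It contains $H$. Each suffix of $w$ is in $X^*p$ for some suffix $p$ with no prefix in $X$. Thus $\Card(C(w))\le\delta(w)\le d$.

Suppose that $\delta(w)=d$, and let $a\in A$. If $aw\in F$, then by~\eqref{eqStep} we have $aw=xs$ with $x\in X$. Thus $Haw=Hs$ and $C(aw)=C(w)$. If $wa\in F$, then $w$ has a suffix $s$ with $sa\in X$. Thus $H\in C(w)a$ and $C(wa)=C(w)a$. By induction,
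\[
C(uwv)=C(w)v\quad\text{whenever }\delta(w)=d\text{ and }uwv\in F.
\]
For an edge $n$ of $\Gamma_d$ from $m$ to $m'$, this gives $C(m)\lambda(n)=C(n)=C(m')$. Hence $C(m_0)\lambda(\gamma)=C(m)$ for each generalized path $\gamma$ from the base vertex $m_0$ to a vertex $m$.

Let $g\in A^\circ$. By Lemma~\ref{lemPrefix}, $g=\lambda(\gamma)s$, where $\gamma$ goes from $m_0$ to a vertex $m$ such that $ms\in F$. Then $C(m_0)g=C(ms)$ contains $H$, so that $Hg^{-1}\in C(m_0)$. Thus $C(m_0)$ contains all the right cosets of $H$.
\end{proof}

\subsection{Markings}\label{secMarkings}

In the next statement, the indices may be infinite.

\begin{proposition}\label{propLowerIndex}
If $\lambda_1,\ldots,\lambda_{d-1}$ are isomorphisms, then
\[
[A^\circ:\langle X\rangle]\ge[A^\circ:K(X)]+d-1.
\]
\end{proposition}

The proof builds an action of $A^\circ$ by adding one point for each graph. Set $Y_j=X_j\cup\cdots\cup X_d$. By Proposition~\ref{propLevels}, each word of $Y_j$ has a prefix and a suffix in $M_j$, and its path in $\Gamma_j$ is not empty. A \emph{marking of level $j$} is a right action of $A^\circ$ on a set $\Omega$, together with a map $\mu:M_j\to\Omega$, such that:
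\begin{enumerate}
\item[(a)] every orbit meets $\mu(M_j)$;
\item[(b)] if the path in $\Gamma_j$ of a word of $Y_j$ has vertices $m_0,\ldots,m_s$ and successive labels $u_1,\ldots,u_s$, then for $1\le i\le s$ one has $\mu(m_0)\cdot u_1\cdots u_i=\mu(m_i)$ if and only if $i=s$.
\end{enumerate}

\begin{lemma}\label{lemInsert}
Let $j<d$, and suppose that $\lambda_j$ is an isomorphism. If there is a marking of level $j+1$ on $\Omega$, then there is a marking of level $j$ on the set $\Omega^+=\Omega\cup\{\infty\}$ obtained by adding one point.
\end{lemma}

\begin{proof}
Let $\mu:M_{j+1}\to\Omega$ be the given map, and let $A^\circ$ fix $\infty$. To each edge $n$ of $\Gamma_j$ we associate a permutation $\rho(n)$ of $\Omega^+$. If $n\in X_j$, it is the action of $\lambda(n)$. If $n\in M_{j+1}$, it is the action of $\lambda(n)$ followed by the transposition of $\infty$ and $\mu(n)$. We extend $\rho$ multiplicatively to generalized paths. It has the following two properties.

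(1) \emph{If a word $y\in Y_j$ has path $e_1\cdots e_h$ in $\Gamma_j$, then for $1\le i\le h$ the permutation $\rho(e_1\cdots e_i)$ fixes $\infty$ if and only if $i=h$.}

This is clear if $y\in X_j$, since then $h=1$. Otherwise $y\in Y_{j+1}$, and its path is $n_0\zeta_1n_1\cdots\zeta_sn_s$ as in Lemma~\ref{lemPaths}. Set $p_0=\mu(n_0)$ and $p_i=p_{i-1}\cdot\lambda(\zeta_in_i)$. The permutation $\rho(n_0)$ sends $\infty$ to $p_0$. The edges of $\zeta_i$ preserve $\Omega$. Finally, $\rho(\zeta_in_i)$ sends $p_{i-1}$ to $p_i$ if $p_i\ne\mu(n_i)$, and to $\infty$ otherwise. By (b), the second case occurs exactly for $i=s$.

(2) \emph{For $m\in M_j$ and $p\in\Omega^+$, there is a generalized path $\gamma$ starting at $m$ such that $p\rho(\gamma)=\infty$.}

We may assume $p\in\Omega$. By (a), $p\cdot g=\mu(n)$ for some $g\in A^\circ$ and $n\in M_{j+1}$. Since $\lambda_j$ is onto, there is a generalized path $\gamma'$ with label $g$ from $m$ to the end of the edge $n$. Follow $p$ along $\gamma'$ under $\rho$. Until it is sent to $\infty$, it moves according to the labels. Thus either an initial part of $\gamma'$ sends it to $\infty$, or $p\rho(\gamma')=\mu(n)$. In the second case we take $\gamma=\gamma'n^{-1}$.

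We now turn $\rho$ into an action. Since $\lambda_j$ is an isomorphism, the formula $p*g=p\rho(\lambda_j^{-1}(g))$ defines an action of $A^\circ$ on $\Omega^+$. For each $m\in M_j$, choose a generalized path $\gamma_m$ from the base vertex to $m$, and define a permutation $f_m$ of $\Omega^+$ by
\[
f_m(p)=\bigl(p\rho(\gamma_m)^{-1}\bigr)*\lambda(\gamma_m).
\]
If $\gamma$ goes from $m$ to $m'$, then $\gamma_m\gamma\gamma_{m'}^{-1}$ is closed, so that its label acts by $\rho(\gamma_m\gamma\gamma_{m'}^{-1})$. Therefore
\[
f_m(p)*\lambda(\gamma)=f_{m'}\bigl(p\rho(\gamma)\bigr).
\]
By this identity, the action $*$ and the map $m\mapsto f_m(\infty)$ satisfy (b) because of (1), and (a) because of (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLowerIndex}]
Let $\Omega$ be the set of right cosets of $K_d$. For $m\in M_d$, set $\mu(m)=K_d\lambda(\gamma)$, where $\gamma$ is any generalized path from the base vertex to $m$. This is a marking of level $d$, since each word of $Y_d$ is a single edge of $\Gamma_d$. Applying Lemma~\ref{lemInsert} $d-1$ times, we obtain a marking of level $1$ on a set with $[A^\circ:K(X)]+d-1$ points. Since $M_1=\{1\}$, the action is transitive by (a). By (b), each word of $Y_1=X$ fixes the marked point. Thus $\langle X\rangle$ is contained in a subgroup of index $[A^\circ:K(X)]+d-1$.
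\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thMain}]
(ii) implies (iii). By Proposition~\ref{propUpper}, $\langle X\rangle$ has index $e\le d$, and $\Card(X)=(k-1)e+1$ by Schreier's Formula.

(iii) implies (iv). This is part of Theorem~\ref{thCard}.

(iv) implies (i) and (ii). We have $K(X)=A^\circ$. By Propositions~\ref{propUpper} and~\ref{propLowerIndex}, $\langle X\rangle$ has index exactly $d$. By Theorem~\ref{thCard}, its rank $(k-1)d+1$ is equal to $\Card(X)$. Thus $X$ is a basis. By Proposition~\ref{propDerived}, the derived codes also satisfy (iv), and the same argument applies to them.

(i) implies (iii). We use induction on $d$. If $d=1$, then $X=A$ and $K(X)=A^\circ$. Let $d\ge2$. The code $X'$ satisfies (i), hence (iii) and (iv). By Proposition~\ref{propDerived}, $\lambda_1,\ldots,\lambda_{d-1}$ are isomorphisms. Since $\langle X\rangle$ has index $d$, Proposition~\ref{propLowerIndex} forces $K(X)=A^\circ$. Finally $\Card(X)=(k-1)d+1$ by Schreier's Formula.
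\end{proof}

\section{The finite index property}\label{secIndex}

In this section, we determine the uniformly recurrent sets in which every finite maximal bifix code generates a subgroup of finite index. In these sets, the criterion for being a basis reduces to counting.

\begin{theorem}\label{thFiniteIndex}
For a uniformly recurrent set $F$ containing $A$, the following conditions are equivalent.
\begin{enumerate}
\item[\upshape(i)] Every finite $F$-maximal bifix code generates a subgroup of finite index of $A^\circ$.
\item[\upshape(ii)] For all $d$, every finite $F$-maximal bifix code of $F$-degree $d$ generates a subgroup of index at most $d$.
\item[\upshape(iii)] For every subgroup $H$ of finite index $d$, with group code $Z$, the code $Z\cap F$ has $F$-degree $d$ and generates $H$.
\item[\upshape(iv)] Every morphism from $A^\circ$ onto a finite group maps $F$ onto that group.
\item[\upshape(v)] For every $u\in F$, the subgroup $\langle R_F(u)\rangle$ has finite index.
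\end{enumerate}
\end{theorem}

\begin{proof}
(v) implies (ii), by~\eqref{eqReturn} and Proposition~\ref{propUpper}.

(ii) implies (i) and (iii). The first implication is clear. For the second, the code $X=Z\cap F$ has $F$-degree $e\le d$ by (C). Since $\langle X\rangle\subset H$, we get $d\le[A^\circ:\langle X\rangle]\le e\le d$. Thus $e=d$ and $\langle X\rangle=H$.

Each of (i) and (iii) implies (iv). Let $\psi$ be a morphism onto a finite group, let $Z$ be the group code of its kernel, and let $X=Z\cap F$. Under either condition, $\langle X\rangle$ has finite index. Apply Lemma~\ref{lemPrefix} to the graph with one vertex and one loop for each word of $X$. It shows that each $g\in A^\circ$ is in $\langle X\rangle s$ for some prefix $s$ of a word of $X$. Then $\psi(g)=\psi(s)\in\psi(F)$.

(iv) implies (v). Let $u\in F$, $R=R_F(u)$ and $K=\langle R\rangle$. Let $T$ be the finite set of prefixes of words of $R$. For $w\in F$, there are words $s,s'$ with $usws'u\in F$, and then $sws'u\in R^*$. Thus $s$ and $sw$ are in $R^*T$, which shows that $F\subset T^{-1}KT$. Suppose that $K$ has infinite index. By Hall's theorem, it is contained in a subgroup $L$ of finite index larger than $\Card(T)^2$. Let $\psi$ be the permutation representation of $A^\circ$ on the cosets of $L$. Then
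\[
\Card(\psi(F))\le\Card(T)^2\Card(\psi(L))<\Card(\psi(A^\circ)),
\]
contrary to (iv).
\end{proof}

We say that such a set has the \emph{finite index property}. By~\eqref{eqReturn}, Theorems~\ref{thCard} and~\ref{thMain} give the following.

\begin{corollary}\label{corEquality}
Let $F$ have the finite index property, and let $X$ be a finite $F$-maximal bifix code of $F$-degree $d$. Then $\Card(X)\ge(k-1)d+1$. Equality holds if and only if $X$ is a basis of $\langle X\rangle$, and in this case $\langle X\rangle$ has index $d$.
\end{corollary}

In a uniformly recurrent tree set, the return words generate $A^\circ$~\cite{Tree} and $\Card(X)=(k-1)d+1$ \cite[Theorem 3.6]{FIB}. We thus recover the fact that its maximal bifix codes of degree $d$ are bases of subgroups of index $d$. The opposite implication, deduced in~\cite{BDPRR} by completing the code, does not hold in general: the basis $\{aa,ab,ba\}$ is not maximal in a set containing $bb$.

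The next example gives many sets with the finite index property. It also shows that their return words need not generate $A^\circ$.

\begin{example}
Let $E$ be a uniformly recurrent tree set with alphabet $B$. Let $f:B^*\to A^*$ be a nonerasing morphism such that $\langle f(B)\rangle$ has finite index. The set $F$ of factors of $f(E)$ is uniformly recurrent. For $u\in F$, choose $v\in E$ with $f(v)=pus$. If $r\in R_E(v)$, then $sf(r)s^{-1}$ is a product of return words to $u$. Thus $\langle R_F(u)\rangle$ contains $s\langle f(B)\rangle s^{-1}$, and $F$ has the finite index property.

For instance, let $E$ be the Tribonacci set, and let $f$ send its first, second and third letters to $ab$, $ba$ and $aa$. The word $bb$ is in $F$, and occurs only across the boundary between the images of two letters. Hence $\langle R_F(bb)\rangle$ is the subgroup of elements of even length, which has index $2$.
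\end{example}

\section{Syntactic groups}\label{secSyntactic}

In this section, we show that the group of a code can be read on its last graph. In view of~\eqref{eqCard}, a code with a large group may then be small, provided that nearly all of its graphs have rank $2$.

Let $\varphi$ be the morphism from $A^*$ onto the transition monoid of the minimal automaton of $X^*$, and let $\iota$ be the initial state. A \emph{syntactic group} of $X$ is a maximal subgroup of this monoid, acting on the common image of its elements. If $X$ is a finite $F$-maximal bifix code of $F$-degree $d$, the words of $F$ with $d$ parses are sent by $\varphi$ into one regular $\mathcal D$-class. Its maximal subgroups are equivalent permutation groups of degree $d$, and any of them is called the \emph{$F$-group} of $X$ \cite[Section 7]{BDPRR}. The \emph{minimal rank} of a group is the least size of a generating set.

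\begin{theorem}\label{thSyntactic}
Let $G$ be a nontrivial permutation group of degree $d\ge3$ generated by $\ell$ elements. There exist a recurrent set $F\subset\{a,b\}^*$ and an $F$-maximal bifix code with $d+2\ell-1$ elements whose $F$-group is equivalent to $G$. In particular, $G$ is a syntactic group of this code.
\end{theorem}

The conjecture of~\cite{Perrin}, as stated in~\cite[Section 7.2]{BDPRR}, asserts that a finite bifix code with a transitive syntactic group of degree $d$ and minimal rank $\ell$ has at least $(\ell-1)d+1$ elements.

\begin{corollary}
The conjecture fails for every transitive group of minimal rank $\ell\ge3$.
\end{corollary}

\begin{proof}
All subgroups of the symmetric group of degree $4$ have two generators, so that $d\ge5$. Thus $(\ell-1)d+1-(d+2\ell-1)=(\ell-2)(d-2)-2>0$.
\end{proof}

For example, the regular representation of $(\mathbb Z/2\mathbb Z)^3$ is obtained with $13$ words instead of $17$.

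\begin{corollary}
Let $G$ be a noncyclic transitive group of degree $d$. The least cardinality of a bifix code with syntactic group $G$ lies between $d+1$ and $d+Cd/\sqrt{\log d}$, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
By~\cite{PR}, a finite prefix code with a noncyclic syntactic group of degree $d$ has at least $d+1$ elements. By~\cite{LMM}, a transitive group of degree $d$ is generated by $O(d/\sqrt{\log d})$ elements.
\end{proof}

\subsection{The group of the last graph}

Let $X$ be a finite $F$-maximal bifix code of $F$-degree $d\ge2$, and let $P$ be the set of proper prefixes of its words. By~\cite[Lemma 7.1.4]{BDPRR}, if $w\in F$ has $d$ parses, the image of $\varphi(w)$ consists of $d$ distinct states $\iota\cdot p$, where $p$ runs over the suffixes of $w$ in $P$. For $m\in M_d$, let $I_m$ be the image of $\varphi(m)$. Since $m$ is a proper prefix of a word of $N_d=X_d$, the set $I_m$ contains both $\iota$ and $\iota\cdot m$.

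If $x$ is an edge of $\Gamma_d$ from $m$ to $m'$, the image of $\varphi(x)$ is $I_m\cdot\lambda(x)$. It has $d$ elements and is contained in $I_{m'}$. Thus $\lambda(x)$ induces a bijection from $I_m$ onto $I_{m'}$.

\begin{proposition}\label{propMonodromy}
For $m\in M_d$, the $F$-group of $X$ is the group of permutations of $I_m$ induced by the closed paths of $\Gamma_d$ at $m$.
\end{proposition}

\begin{proof}
Choose a word $u\in A^*m$ such that $mu\in F$. It labels a closed path at $m$, so that $\varphi(u)$ has image $I_m$ and permutes it. Some power $\varepsilon=\varphi(u^h)$ is an idempotent with image $I_m$. Since $\varphi(m)\varepsilon=\varphi(m)$ and $u\in A^*m$, the elements $\varepsilon$ and $\varphi(m)$ are $\mathcal L$-equivalent. The $F$-group is therefore the maximal subgroup containing $\varepsilon$.

Its permutations are exactly those induced by the words $w$ with $I_m\cdot w=I_m$. Indeed, for such a word, $\varepsilon\varphi(w)\varepsilon$ has the same image and the same nuclear equivalence as $\varepsilon$. Hence it belongs to the subgroup \cite[Proposition 7.1.2]{BDPRR}, and it acts on $I_m$ like $w$.

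Replacing $w$ by $wu^h$, we may assume that $w$ ends with $m$. It remains to show that $w$ labels a closed path at $m$. Write $w=w_1w_2$, where $w_1$ is the longest prefix which labels a path starting at $m$, and let $m'$ be the end of this path. The word $w_2$ is defined on $I_{m'}$, and in particular on $\iota\cdot m'$. Thus $m'w_2$ is prefix-comparable with a word $x\in X$. Since $m'\in P$, it is a prefix of $x$, so that $x\in X_d$ is an edge leaving $m'$. By the choice of $w_1$, the word $m'w_2$ is a proper prefix of $x$. Hence its only occurrence of a word of $M_d$ is the prefix $m'$.

On the other hand, $m'w_2$ and $m$ are both suffixes of $mw$. As $m'$ is not a proper factor of $m$, the word $m$ is a suffix of $m'w_2$. This forces $w_2=1$ and $m'=m$.
\end{proof}

\subsection{Construction of the code}

\begin{proof}[Proof of Theorem~\ref{thSyntactic}]
Let $G$ act on the right on a set $\Omega$, and let $g_1,\ldots,g_\ell$ generate it. We may assume that $g_1$ moves a point $\omega$. Replacing $g_v$ by $g_vg_1$ when $g_v$ fixes $\omega$, we may assume that every $g_v$ moves $\omega$.

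Set $t=d-2$. Consider the following permutations of $\{0,\ldots,t+1\}$, also acting on the right:
\[
\alpha=(0\ \ t),\qquad\beta=(0\ \ 1\ \cdots\ t),\qquad\kappa=(0\ \ t\ \ t+1).
\]
Every permutation fixing $t+1$ is a product of $\alpha$'s and $\beta$'s. For $1\le v\le\ell$, choose a bijection $f_v:\Omega\to\{0,\ldots,t+1\}$ which sends $\omega$ to $0$ and $\omega g_v^{-1}$ to $t+1$. Set $h_v=(v+2)t$ and $z_v=ba^{h_v}b$. Note that $h_v>t+1$.

Let $\Delta$ be the graph on $\{1,\ldots,\ell\}$ formed by the cycle $1\to2\to\cdots\to\ell\to1$ and by a loop at each vertex $v<\ell$. It has $2\ell-1$ edges. For an edge $e$ from $v$ to $v'$, set $\sigma_e=f_v^{-1}g_vf_{v'}$. This permutation sends $t+1$ to $0$, so that $\sigma_e\kappa^{-1}$ fixes $t+1$. Write $\sigma_e\kappa^{-1}$ as a product of $\alpha$'s and $\beta$'s in which both occur. Let $w_e$ be the word obtained by replacing $\alpha$ by $a^tb$ and $\beta$ by $a^{t+1}b$. Set
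\[
u_e=w_ea^{h_{v'}}b,\qquad x_e=z_vu_e.
\]
The word $x_e$ begins with $z_v$, ends with $z_{v'}$, and has no other run of more than $t+1$ letters $a$. Define
\[
X=\{a^t,\ ba^tb,\ ba^{t+1}b\}\cup\{a^iba^{t-i}\mid1\le i<t\}\cup\{x_e\mid e\text{ an edge of }\Delta\}.
\]
Comparing the initial runs of the letter $a$, and then the long runs, we see that no word of $X$ is a proper prefix of another. The same holds for suffixes. Thus $X$ is a bifix code, with $3+(t-1)+(2\ell-1)=d+2\ell-1$ elements.

Let $F$ be the set of factors of the words $z_vu_{e_1}\cdots u_{e_s}$, where $e_1\cdots e_s$ is a path of $\Delta$ starting at $v$. It is recurrent and contains $X$. A long enough word of $F$ begins with $a^t$, with $a^iba^t$ for some $1\le i<t$, with $ba^tb$, with $ba^{t+1}b$, or with some $x_e$. Thus $X$ is $F$-maximal by (A).

No $z_v$ is an internal factor of $X$. The suffixes of $z_v$ in $P$ are
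\[
p_0=1,\qquad p_i=a^ib\ \ (1\le i<t),\qquad p_t=b,\qquad p_{t+1}=z_v,
\]
so that $X$ has $F$-degree $t+2=d$. A word of $F$ containing no $z_v$ lies strictly inside the span of two consecutive occurrences of such words. It is therefore an internal factor of some $x_e$. Hence $M_d=\{z_1,\ldots,z_\ell\}$, and $\Gamma_d$ is the graph $\Delta$ with labels $u_e$.

We identify $I_{z_v}$ with $\{0,\ldots,t+1\}$ by means of $i\mapsto\iota\cdot p_i$. The states $0,\ldots,t$ do not depend on $v$. Let us compute the action of a word $a^nb$ with $n\ge t$.
\begin{itemize}
\item For $0\le i<t$, we have $p_ia^nb\in X^*a^jb$, where $j$ is the remainder of $i+n$ modulo $t$. Thus $i$ is sent to $j$ if $j\ne0$, and to $t$ if $j=0$.
\item The state $t$ is sent to $0$ if $n\in\{t,t+1\}$. It is sent to the state $t+1$ of $I_{z_{v'}}$ if $n=h_{v'}$.
\end{itemize}
Thus, on $\{0,\ldots,t\}$, the words $a^tb$, $a^{t+1}b$ and $a^{h_{v'}}b$ act as $\alpha$, $\beta$ and $\kappa$ respectively. For an edge $e$ from $v$ to $v'$, the word $u_e$ therefore acts as $\sigma_e$ on these states. It sends the state $t+1$ of $I_{z_v}$ to $0$, because $z_vu_e\in X$. Hence it induces $\sigma_e$ on all of $I_{z_v}$.

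A closed path $1=v_0,v_1,\ldots,v_s=1$ thus induces $f_1^{-1}g_{v_0}\cdots g_{v_{s-1}}f_1$. The products $g_{v_0}\cdots g_{v_{s-1}}$ form a submonoid of the finite group $G$, hence a subgroup. It contains $c=g_1\cdots g_\ell$ and, for $v<\ell$, the element
\[
(g_1\cdots g_{v-1})\,g_v\,(g_1\cdots g_{v-1})^{-1}c,
\]
given by the cycle with the loop at $v$ inserted. By induction it contains $g_1,\ldots,g_{\ell-1}$, and then $g_\ell$. By Proposition~\ref{propMonodromy}, the $F$-group of $X$ is $f_1^{-1}Gf_1$.
\end{proof}

\subsection{A lower bound}

A permutation group is \emph{regular} if it is transitive with trivial stabilizers.

\begin{proposition}\label{propLower}
Let $X$ be a finite $F$-maximal bifix code whose $F$-group $G$ is regular, of degree $d$ and of minimal rank $\ell\ge2$. Then $\Card(X)\ge d+2\ell-3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{propMonodromy}, $G$ is a quotient of $\pi(\Gamma_d)$, so that $r_d\ge\ell$. If $r_j=1$ for some $j<d$, then $\Gamma_j$ is a cycle. By Lemma~\ref{lemPaths}, only one edge then leaves each vertex of $\Gamma_{j+1}$, so that $r_{j+1}=1$. Since $r_d\ge2$, we have $r_j\ge2$ for all $j$. By~\eqref{eqCard}, it is enough to prove that $r_{d-1}\ge\ell$.

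Fix $m_0\in M_d$. Identify $I_{m_0}$ with $G$ acting on itself by right multiplication, and identify each $I_m$ with $I_{m_0}$ by means of a chosen path. Each edge of $\Gamma_d$ then acts by right multiplication by an element of $G$. Let $p_m,q_m\in G$ represent the states $\iota$ and $\iota\cdot m$ of $I_m$. An edge from $m$ to $m'$ is a word of $X$, so its label sends $\iota\cdot m$ to $\iota$. It therefore acts by $q_m^{-1}p_{m'}$. Setting $c_m=p_mq_m^{-1}$, we see that a closed path $m_0,m_1,\ldots,m_s=m_0$ acts by
\[
q_{m_0}^{-1}\,c_{m_1}\cdots c_{m_s}\,q_{m_0}.
\]
Hence these products $c_{m_1}\cdots c_{m_s}$ exhaust $G$.

In $\Gamma_{d-1}$, give the value $c_m$ to each edge $m\in M_d$ and the value $1$ to the other edges. By Lemma~\ref{lemPaths}, each of the above products is the value of a closed path $\zeta_1m_1\cdots\zeta_sm_s$ based at the end of the edge $m_0$. Thus $G$ is a quotient of $\pi(\Gamma_{d-1})$.
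\end{proof}

For $\ell=2$, the value $d+1$ is attained by~\cite[Theorem 7.2.3]{BDPRR}. For $\ell\ge3$, we have not closed the gap between $d+2\ell-3$ and $d+2\ell-1$. We also do not know whether bifix codes which are maximal in no recurrent set can lower the term $2\ell$.

\begin{thebibliography}{99}
\bibitem{ACKP} J.~Almeida, A.~Costa, R.~Kyriakoglou, D.~Perrin, On the group of a rational maximal bifix code, \emph{Forum Math.} 32 (2020). arXiv:1811.03185.
\bibitem{BDPRR} J.~Berstel, C.~De Felice, D.~Perrin, C.~Reutenauer, G.~Rindone, Bifix codes and Sturmian words, \emph{J. Algebra} 369 (2012), 146--202. arXiv:1011.5369.
\bibitem{BPR} J.~Berstel, D.~Perrin, C.~Reutenauer, \emph{Codes and Automata}, Cambridge University Press, 2009.
\bibitem{Tree} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone, Acyclic, connected and tree sets, \emph{Monatsh. Math.} 176 (2015), 521--550. arXiv:1308.4260.
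\bibitem{FIB} V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, G.~Rindone, The finite index basis property, \emph{J. Pure Appl. Algebra} 219 (2015), 2521--2537. arXiv:1305.0127.
\bibitem{Density} V.~Berth\'e, H.~Goulet-Ouellet, C.-F.~Nyberg-Brodda, D.~Perrin, K.~Petersen, Density of group languages in shift spaces. arXiv:2403.17892.
\bibitem{Cori} R.~Cori, Indecomposable permutations, hypermaps and labeled Dyck paths, \emph{J. Combin. Theory Ser. A} 116 (2009), 1326--1343.
\bibitem{DP} F.~Dolce, D.~Perrin, Enumeration formul\ae\ in neutral sets. arXiv:1503.06081.
\bibitem{DF} A.~Dress, R.~Franz, Parametrizing the subgroups of finite index in a free group and related topics, \emph{Bayreuth. Math. Schr.} 20 (1985), 1--8.
\bibitem{GGLS1} F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy, P.~Stas, Algebraic characterization of dendricity. arXiv:2406.15075.
\bibitem{GGLS2} F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy, P.~Stas, Stability properties for subgroups generated by return words. arXiv:2410.12534.
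\bibitem{Hall} M.~Hall, Coset representations in free groups, \emph{Trans. Amer. Math. Soc.} 67 (1949), 421--432.
\bibitem{LMM} A.~Lucchini, F.~Menegazzo, M.~Morigi, Asymptotic results for transitive permutation groups, \emph{Bull. London Math. Soc.} 32 (2000), 191--195.
\bibitem{LS} R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 2001.
\bibitem{Perrin} D.~Perrin, Sur les groupes dans les mono\"\i des finis, in \emph{Noncommutative Structures in Algebra and Geometric Combinatorics}, CNR, Rome, 1981.
\bibitem{PR} D.~Perrin, G.~Rindone, On syntactic groups, \emph{Bull. Belg. Math. Soc. Simon Stevin} 10 (2003), 749--759.
\end{thebibliography}

\end{document}
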